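\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Kb}{K^{b}}
\DeclareMathOperator{\Vect}{\mathbf{Vect}}

\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\form}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\title{Finite algebras without points in pretannakian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

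\begin{document}

\begin{abstract}
Over a field of characteristic zero, we realize every split semisimple closed symmetric monoidal category with simple unit, rigid or not, as a full monoidal subcategory of the modules over a simple commutative algebra of length two in a pretannakian category. We deduce that the weak Nullstellensatz fails for algebras of finite length: there is a simple commutative Frobenius algebra of length two which does not acquire a point, or a morphism to a non-zero absolutely flat commutative algebra, under any tensor functor. The pretannakian categories are obtained as hearts of $t$-structures on homotopy categories of complexes of labelled forests.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{pretannakian} category over a field $k$ is a $k$-linear rigid abelian symmetric monoidal category $\ca{C}$ with $\End(\U)=k$ whose objects have finite length. Since the work of Deligne \cite{DELIGNE, DELIGNE_TENSORIELLE}, the main source of tensor functors out of $\ca{C}$ has been commutative algebras. A commutative algebra $A \in \ca{C}$ is called \emph{exact}, or \emph{absolutely flat}, if its category of modules $\Mod_A(\ca{C})$ is rigid. In that case $A \otimes -$ is a tensor functor, and the image of $A$ has a \emph{point}, that is, an algebra morphism to the unit object. Etingof and Ostrik conjectured that simple algebras in finite tensor categories are exact, and this was proved by Coulembier, Stroi\'nski, and Zorman \cite{CSZ}. Coulembier and Sherman \cite{CS} proved the same for commutative algebras in a large class of pretannakian categories over algebraically closed fields, including all those of moderate growth in characteristic zero. They single out as a main open question whether artinian simple algebras are always absolutely flat. They also show that some simple commutative \emph{ind}-algebra is not absolutely flat, but their argument is not constructive and does not decide whether this ind-algebra is artinian.

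Much less than exactness would be enough to produce tensor functors. One can ask for a weak Nullstellensatz: does every non-zero commutative algebra $A \in \ca{C}$ acquire a point under \emph{some} tensor functor? This holds if $A$ maps to a non-zero exact commutative algebra. Over an algebraically closed field of characteristic zero, it also holds if $\ca{C}$ has moderate growth, by \cite{DELIGNE_TENSORIELLE}. Behind this lies a more general question. What do the rigidity of $\ca{C}$ and the finite length of $A$ force on the monoidal category $\Mod_A(\ca{C})$?

In this article, we show that the weak Nullstellensatz fails, and we determine which semisimple monoidal categories occur inside $\Mod_A(\ca{C})$. The only constraint turns out to be the existence of internal homs. We call a $k$-linear abelian category \emph{split semisimple} if it is essentially small and each object is a finite direct sum of simple objects with endomorphism ring $k$. In \S \ref{section:applications}, we establish the following result (see Theorem~\ref{thm:modules} and Corollaries~\ref{cor:closed} and \ref{cor:pointless}).

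\begin{thm*}
Let $k$ be a field of characteristic zero and let $\ca{P}$ be a split semisimple symmetric monoidal category over $k$ with simple unit object.
\begin{enumerate}
\item[(i)] The category $\ca{P}$ is closed if and only if there are a pretannakian category $\ca{C}$, a commutative algebra $A \in \ca{C}$, and a full and faithful symmetric strong monoidal functor
\[
\ca{P} \rightarrow \Mod_A(\ca{C})
\]
which preserves simple objects. The algebra $A$ can be chosen to be simple and of length two.
\item[(ii)] If the unit of $\ca{P}$ is a dualizing object, then $A$ can moreover be chosen to be a Frobenius algebra which contains $\U$ as a direct summand.
\item[(iii)] There is an algebra $A$ as in~(ii) which does not acquire a point under any tensor functor to a non-zero rigid abelian symmetric monoidal category. Its image in a pretannakian category never maps to a non-zero absolutely flat commutative ind-algebra.
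\end{enumerate}
\end{thm*}

In~(iii), the first target is not required to have objects of finite length or to be defined over the same field. Algebras of finite length are artinian, so the question of Coulembier and Sherman has in particular a negative answer. The point of~(iii) is that the failure cannot be repaired by enlarging the algebra or the category, and that self-duality of the algebra does not prevent it.

The category $\ca{C}$ is constructed in two steps. We first embed $\ca{P}$ in a Grothendieck--Verdier category $\ca{Q}$ \cite{BARR, BD}. Multilinear forms in $\ca{Q}$ can be contracted along trees, but without duals they cannot be contracted along cycles. We declare all cycles to be zero, which gives a rigid additive category $\ca{A}$ of labelled partition diagrams. Such diagrams go back to Deligne's category $\mathrm{Rep}(S_t)$ \cite{DELIGNE_ST} and to Mori's wreath products \cite{MORI}. For $\ca{Q}=\Vect_k$ we get a cobordism category with vanishing handle, as considered by Khovanov, Ostrik, and Kononov \cite{KOK}.

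The second step, carried out in \S \ref{section:filtrations}, embeds $\ca{A}$ in a pretannakian category. The technique of obtaining an abelian tensor category from the homotopy category $\Kb(\ca{A})$ and a homological functor with a K\"unneth formula is used by Sch\"appi \cite{SCHAEPPI} and Coulembier \cite{COULEMBIER}. In their work the functor lands in a rigid abelian category which is given in advance. We have no such category at our disposal, so we use a family of functors which satisfies the K\"unneth formula up to a filtration, and we build a $t$-structure from it by the method of exceptional objects \cite{BBD, BEZRUKAVNIKOV}. The resulting Theorem~\ref{thm:heart} is a variant of a theorem of Flake and Gruber \cite[Theorem~4.9]{FG} on the triangular categories of Sam and Snowden \cite{SS}. We give a direct proof of the form we need.

Our construction uses the semisimplicity of representations of symmetric groups, and we do not know whether the theorem holds in positive characteristic. It would also be interesting to remove the assumption that $\ca{P}$ is semisimple.

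\section{Pretannakian categories associated to K\"unneth filtrations}\label{section:filtrations}

\subsection{Standard objects}

All categories and functors are $k$-linear, and all tensor products are $k$-bilinear. A \emph{tensor functor} is an exact symmetric strong monoidal functor. We write $X^{\vee}$ for the dual of an object and $V^{\ast}$ for the dual of a vector space.

In this section $k$ is any field, and $\ca{A}$ is an essentially small, additive, idempotent complete, rigid symmetric monoidal category with finite dimensional hom-spaces and $\End(\U)=k$. Suppose that $\ca{A}$ is the union of a chain
\[
0=\ca{A}_{-1} \subseteq \ca{A}_0 \subseteq \ca{A}_1 \subseteq \cdots
\]
of full subcategories which are closed under finite direct sums, direct summands, and duals. Let $I_n$ be the ideal of morphisms which factor through an object of $\ca{A}_n$.

\begin{dfn}\label{dfn:filtration}
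The chain is a \emph{K\"unneth filtration} if the following three conditions hold.
\begin{enumerate}
\item[(F1)] For each $n \geq 0$ there is a family $(z_\lambda)_{\lambda \in \Lambda_n}$ of objects of $\ca{A}_n$ such that, in the quotient $\ca{A}_n/I_{n-1}$, every object is a finite direct sum of objects $z_\lambda$, and $\Hom(z_\lambda,z_\mu)$ is $k$ for $\lambda=\mu$ and zero otherwise.
\end{enumerate}
For $\lambda \in \Lambda_n$ we put $|\lambda|=n$ and define covariant functors $\ca{A} \rightarrow \Vect_k$ by
\[
\Phi_\lambda(y)=\ca{A}(z_\lambda,y)/I_{n-1}(z_\lambda,y), \qquad \Psi_\lambda(x)=\bigl(\ca{A}(x,z_\lambda)/I_{n-1}(x,z_\lambda)\bigr)^{\ast}.
\]
\begin{enumerate}
\item[(F2)] For each $y$, only finitely many $\Phi_\lambda(y)$ are non-zero. For all $x$, $y$, and $n$, composition induces an isomorphism
\[
\bigoplus_{\lambda \in \Lambda_n} \Phi_\lambda(y) \otimes \Psi_\lambda(x)^{\ast} \rightarrow I_n(x,y)/I_{n-1}(x,y).
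\]
\item[(F3)] For each $\lambda$, the bifunctor $(x,y) \mapsto \Phi_\lambda(x \otimes y)$ has a filtration by sub-bifunctors, finite on each pair $(x,y)$, whose graded pieces are direct sums of bifunctors of the form $(x,y) \mapsto \Phi_\mu(x) \otimes \Phi_\nu(y)$.
\end{enumerate}
\end{dfn}

We fix a K\"unneth filtration for the rest of this section. On $\ca{A}_n$ we have
\begin{equation}\label{eqn:top}
\Phi_\lambda=\Psi_\lambda=0 \ \text{ if } |\lambda|>n, \qquad \Phi_\lambda \cong \Psi_\lambda \ \text{ if } |\lambda|=n.
\end{equation}
The natural isomorphism comes from the composition pairing with values in $\End(z_\lambda)/I_{n-1}=k$, which is perfect by~(F1). Duality preserves the ideals $I_n$. It therefore induces an involution $\lambda \mapsto \lambda^{\vee}$ of each $\Lambda_n$ and natural isomorphisms
\begin{equation}\label{eqn:dual}
\Psi_\lambda(x) \cong \Phi_{\lambda^{\vee}}(x^{\vee})^{\ast}.
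\end{equation}

Let $\ca{T}=\Kb(\ca{A})$ be the homotopy category of bounded cochain complexes. It is a rigid tensor-triangulated category (see for example \cite[\S 3.1]{SCHAEPPI}). We write $\ca{T}_n$ for the essential image of $\Kb(\ca{A}_n)$. This is a full triangulated subcategory which is closed under duals. For $X \in \ca{T}$, we write $\Phi^i_\lambda X$ and $\Psi^i_\lambda X$ for the $i$-th cohomology of the complexes $\Phi_\lambda(X)$ and $\Psi_\lambda(X)$. These are homological functors, and for fixed $X$ only finitely many of them are non-zero.

\begin{prop}\label{prop:hom}
For $X,Y \in \ca{T}$, put $E^i_\lambda=\bigoplus_j \Hom_k(\Psi^j_\lambda X,\Phi^{i+j}_\lambda Y)$.
\begin{enumerate}
\item[(i)] If $E^i_\lambda=0$ for a fixed $i$ and all $\lambda$, then $\ca{T}(X,Y[i])=0$.
\item[(ii)] If $E^{\bullet}_\mu=0$ for all $\mu \neq \lambda$, then $\ca{T}(X,Y[i]) \cong E^i_\lambda$ for all $i$.
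\item[(iii)] If $\Phi^{\bullet}_\lambda Y=0$ for all $\lambda$, then $Y \cong 0$.
\end{enumerate}
\end{prop}

\begin{proof}
The ideals $I_n$ define a finite filtration of the hom-complex from $X$ to $Y$ by subcomplexes. The isomorphism in~(F2) is natural, so the $n$-th graded piece is the direct sum over $\lambda \in \Lambda_n$ of the hom-complexes from $\Psi_\lambda(X)$ to $\Phi_\lambda(Y)$. Its $i$-th cohomology is $\bigoplus_{\lambda \in \Lambda_n} E^i_\lambda$. This gives~(i) and~(ii). For~(iii), apply~(i) with $X=Y$ and $i=0$.
\end{proof}

\begin{dfn}
Let $\lambda \in \Lambda_n$. A \emph{standard object} for $\lambda$ is an object $\Delta_\lambda \in \ca{T}_n$ such that $\Psi^0_\lambda \Delta_\lambda \cong k$ and all other $\Psi^i_\mu \Delta_\lambda$ vanish.
\end{dfn}

By Proposition~\ref{prop:hom}~(ii), a standard object satisfies
\begin{equation}\label{eqn:standard}
\ca{T}(\Delta_\lambda[-i],Y) \cong \Phi^i_\lambda Y
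\end{equation}
for all $Y$ and $i$. Together with \eqref{eqn:top}, this shows that for $|\nu| \geq |\mu|$ the space $\ca{T}(\Delta_\nu[-i],\Delta_\mu[-j])$ is $k$ if $(\nu,i)=(\mu,j)$ and zero otherwise.

\begin{prop}\label{prop:cells}
Standard objects exist for all $\lambda$. For each $m \geq -1$, each subset $J \subseteq \mathbb{Z}$, and each $Y \in \ca{T}$, there is a distinguished triangle
\[
Y^{\prime} \rightarrow Y \rightarrow Y^{\prime\prime} \rightarrow Y^{\prime}[1]
\]
in which $Y^{\prime}$ is an iterated extension of objects $\Delta_\mu[-i]$ with $|\mu| \leq m$ and $i \in J$, and $\Phi^i_\mu Y^{\prime\prime}=0$ whenever $|\mu| \leq m$ and $i \in J$.
\end{prop}

\begin{proof}
We argue by induction on $m$. Suppose that $\Delta_\mu$ exists for $|\mu| \leq m$, which is vacuous for $m=-1$. We construct the triangles for this $m$, and then the standard objects for $\Lambda_{m+1}$.

Put $Y_{m+1}=Y$. For $d=m,\ldots,0$, let $Y_d$ be a cone of the evaluation morphism
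\[
P_d=\bigoplus_{\mu \in \Lambda_d,\, i \in J} \ca{T}(\Delta_\mu[-i],Y_{d+1}) \otimes \Delta_\mu[-i] \rightarrow Y_{d+1}.
\]
The sum is finite by \eqref{eqn:standard}. If $|\nu|>d$, then $\Phi^{\bullet}_\nu P_d=0$, so $\Phi^{\bullet}_\nu Y_d \cong \Phi^{\bullet}_\nu Y_{d+1}$. If $|\nu|=d$, then the map $\ca{T}(\Delta_\nu[-i],P_d) \rightarrow \ca{T}(\Delta_\nu[-i],Y_{d+1})$ is bijective for $i \in J$, and its domain is zero for $i \notin J$. The long exact sequence and \eqref{eqn:standard} then give $\Phi^i_\nu Y_d=0$ for $i \in J$. Thus $Y^{\prime\prime}=Y_0$ has the required vanishing. By the octahedral axiom, the fiber $Y^{\prime}$ of $Y \rightarrow Y^{\prime\prime}$ is an iterated extension of the $P_d$.

Now let $\lambda \in \Lambda_{m+1}$ and apply this to $Y=z_{\lambda^{\vee}}$ and $J=\mathbb{Z}$. Then $Y^{\prime} \in \ca{T}_m$ and $Y^{\prime\prime} \in \ca{T}_{m+1}$. We have $\Phi^{\bullet}_\mu Y^{\prime\prime}=0$ for $|\mu| \leq m$ and $\Phi^{\bullet}_\mu Y^{\prime\prime} \cong \Phi_\mu(z_{\lambda^{\vee}})$ for $|\mu|>m$. By~(F1) and \eqref{eqn:dual}, the dual of $Y^{\prime\prime}$ is a standard object for $\lambda$.
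\end{proof}

\begin{cor}\label{cor:support}
An object $Y \in \ca{T}$ lies in $\ca{T}_m$ if and only if $\Phi^{\bullet}_\lambda Y=0$ for all $\lambda$ with $|\lambda|>m$.
\end{cor}

\begin{proof}
The condition is necessary by \eqref{eqn:top}. If it holds, take $J=\mathbb{Z}$ in Proposition~\ref{prop:cells}. Then $\Phi^{\bullet}_\lambda Y^{\prime\prime}=0$ for all $\lambda$, so $Y \cong Y^{\prime} \in \ca{T}_m$ by Proposition~\ref{prop:hom}~(iii).
\end{proof}

\subsection{The abelian category}

We define two full subcategories of $\ca{T}$ by
\begin{align*}
\ca{T}^{\leq 0}&=\{X \mid \Psi^i_\lambda X=0 \text{ for all } \lambda \text{ and all } i>0\}, \\
\ca{T}^{\geq 0}&=\{Y \mid \Phi^i_\lambda Y=0 \text{ for all } \lambda \text{ and all } i<0\}.
\end{align*}

\begin{prop}\label{prop:t_structure}
These subcategories form a bounded $t$-structure on $\ca{T}$ and are exchanged by duality. The truncation functors preserve each $\ca{T}_n$, and the heart $\ca{C}$ contains $\ca{A}$.
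\end{prop}

\begin{proof}
Proposition~\ref{prop:hom}~(i) shows that there are no non-zero morphisms from $\ca{T}^{\leq 0}$ to $\ca{T}^{\geq 1}$. Given $Y \in \ca{T}_n$, apply Proposition~\ref{prop:cells} with $m=n$ and $J=\{i \leq 0\}$. Then $Y^{\prime}$ lies in $\ca{T}^{\leq 0} \cap \ca{T}_n$. Hence $Y^{\prime\prime}$ lies in $\ca{T}_n$, and so in $\ca{T}^{\geq 1}$ by \eqref{eqn:top}. The statement about duality follows from \eqref{eqn:dual}. The remaining assertions are clear from the definitions.
\end{proof}

Put $\ca{C}_n=\ca{C} \cap \ca{T}_n$. For $M \in \ca{C}_n$, let $r_n(M)=\sum_{\lambda \in \Lambda_n} \dim \Phi^0_\lambda M$.

\begin{prop}\label{prop:length}
The subcategory $\ca{C}_n \subseteq \ca{C}$ is closed under subquotients. The function $r_n$ is additive on short exact sequences in $\ca{C}_n$, and it vanishes precisely on $\ca{C}_{n-1}$. All objects of $\ca{C}$ have finite length.
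\end{prop}

\begin{proof}
For $M \in \ca{C}_n$ and $\lambda \in \Lambda_n$, the space $\Phi^i_\lambda M \cong \Psi^i_\lambda M$ vanishes unless $i=0$. This and Corollary~\ref{cor:support} give the claims about $r_n$. Let $N$ be a subobject of $M \in \ca{C}_n$, and suppose that $N$ and $M/N$ lie in $\ca{C}_m$ for some $m>n$. Then $r_m(N)+r_m(M/N)=r_m(M)=0$, so both lie in $\ca{C}_{m-1}$. Repeating this, we find that both lie in $\ca{C}_n$.

We show by induction that objects of $\ca{C}_n$ have finite length, starting from $\ca{C}_{-1}=0$. We claim first that for $M \in \ca{C}_n$, the subobjects $N \subseteq M$ which lie in $\ca{C}_{n-1}$ have bounded length. Take the triangle $M^{\prime} \rightarrow M \rightarrow M^{\prime\prime}$ of Proposition~\ref{prop:cells} for $m=n-1$ and $J=\mathbb{Z}$. We have $M^{\prime} \in \ca{T}_{n-1}$ and $\Phi^{\bullet}_\mu M^{\prime} \cong \Phi^{\bullet}_\mu M$ for $|\mu|<n$. Thus $M^{\prime} \in \ca{T}^{\geq 0}$, and $M_0=\tau_{\leq 0}M^{\prime}$ lies in $\ca{C}_{n-1}$. Proposition~\ref{prop:hom}~(i) gives $\ca{T}(N,M^{\prime\prime})=0$. The inclusion of $N$ therefore factors through $M^{\prime}$, and hence through $M_0$. It follows that $N$ embeds in $M_0$, which has finite length by induction. This proves the claim.

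Now let $N_1 \subseteq N_2 \subseteq \cdots$ be subobjects of $M \in \ca{C}_n$. After omitting finitely many terms, we may assume that $r_n(N_i)$ is constant. Then the subobjects $N_i/N_1$ of $M/N_1$ lie in $\ca{C}_{n-1}$, and the claim shows that the chain stabilizes. Duality is an anti-equivalence of $\ca{C}$ which preserves $\ca{C}_n$, so descending chains stabilize as well.
\end{proof}

\subsection{The tensor product}

So far we have not used condition~(F3).

\begin{thm}\label{thm:heart}
The heart $\ca{C}$ is closed under tensor products and duals in $\ca{T}$. It is a pretannakian category which contains $\ca{A}$ as a full symmetric monoidal subcategory.
\end{thm}

\begin{proof}
Let $X,Y \in \ca{T}^{\geq 0}$. By~(F3), the complex $\Phi_\lambda(X \otimes Y)$ has a finite filtration by subcomplexes whose graded pieces are direct sums of complexes $\Phi_\mu(X) \otimes \Phi_\nu(Y)$. These have no cohomology in negative degrees, by the K\"unneth formula for vector spaces. Thus $X \otimes Y \in \ca{T}^{\geq 0}$. By duality, $\ca{T}^{\leq 0}$ is closed under tensor products too. It follows that $\ca{C}$ is a full rigid symmetric monoidal subcategory of $\ca{T}$. It is abelian, it has $\End(\U)=k$, and its objects have finite length by Proposition~\ref{prop:length}.
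\end{proof}

\begin{cor}\label{cor:exact}
Let $x \rightarrow y \rightarrow z$ be a complex in $\ca{A}$ such that the sequence
\[
\Psi_\lambda(x) \rightarrow \Psi_\lambda(y) \rightarrow \Psi_\lambda(z) \rightarrow 0
\]
is exact for all $\lambda$. Then $x \rightarrow y \rightarrow z \rightarrow 0$ is exact in $\ca{C}$.
\end{cor}

\begin{proof}
Placed in degrees $-2,-1,0$, the complex lies in $\ca{T}^{\leq -2}$. Its terms lie in the heart, so the filtration by brutal truncations shows that its cohomology objects for the $t$-structure are its cohomology objects as a complex in $\ca{C}$. Those in degrees $-1$ and $0$ therefore vanish.
\end{proof}

\section{Applications to commutative algebras}\label{section:applications}

\subsection{The category of labelled forests}

From now on, $k$ has characteristic zero. An object $K$ of a symmetric monoidal category $\ca{Q}$ is \emph{dualizing} if for each $M$ there are an object $DM$ and a morphism $e_M \colon M \otimes DM \rightarrow K$ which induces bijections
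\[
\ca{Q}(Y,DM) \rightarrow \ca{Q}(M \otimes Y,K) \quad \text{and} \quad \ca{Q}(X,M) \rightarrow \ca{Q}(X \otimes DM,K)
\]
for all $X$ and $Y$. The pair $(\ca{Q},K)$ is then called a \emph{Grothendieck--Verdier category} \cite{BD}, or a $\ast$-autonomous category \cite{BARR}. The functor $D$ is an anti-equivalence, and $D\U \cong K$.

We fix a split semisimple Grothendieck--Verdier category $(\ca{Q},K)$ with simple unit, and a set $\Irr$ of representatives of its simple objects. The object $K$ is simple. If it is isomorphic to $\U$, we take $K=\U$. Thus $\ca{Q}(\U,K)$ is $k$ or zero, and in either case we regard its elements as scalars.

For a finite family of objects we write
\[
\form{M_1,\ldots,M_n}=\ca{Q}(M_1 \otimes \cdots \otimes M_n,K),
\]
and we use the symmetry to disregard the order of the family. We call the elements of this space \emph{forms} with \emph{legs} $M_i$. Let $\varphi \in \form{X,DM}$ and $\psi \in \form{M,Y}$, where $X$ and $Y$ stand for the (possibly empty) tensor products of the remaining legs. There are unique morphisms $f \colon X \rightarrow M$ and $g \colon Y \rightarrow DM$ with $\varphi=e_M(f \otimes \id)$ and $\psi=e_M(\id \otimes g)$. The \emph{contraction} of $\varphi$ and $\psi$ is the form
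\begin{equation}\label{eqn:contraction}
\varphi \cdot \psi=e_M(f \otimes g)=\psi(f \otimes \id)=\varphi(\id \otimes g) \in \form{X,Y}.
\end{equation}
Contraction with the form $e_M$ along such a pair of legs $DM$, $M$ is the identity.

\begin{prop}\label{prop:contraction}
Contraction has the following properties.
\begin{enumerate}
\item[(i)] Suppose that forms are placed at the vertices of a finite tree, that each edge joins a leg $DM$ to a leg $M$, and that no leg is used twice. Then the result of contracting all edges does not depend on their order.
\item[(ii)] For all $X$ and $Y$, contraction gives an isomorphism
\[
\bigoplus_{L \in \Irr} \form{X,DL} \otimes \form{L,Y} \rightarrow \form{X,Y}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For~(i) it suffices to exchange two consecutive contractions. This is clear if the two edges are disjoint. Suppose they share a vertex, which carries the form $\psi$. By \eqref{eqn:contraction}, each of the two contractions precomposes $\psi$ in one leg with a morphism that depends only on the form at the other end of the edge. The two legs are distinct, so these operations commute.

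Under the bijections $\form{X,DL} \cong \ca{Q}(X,L)$ and $\form{L,Y} \cong \ca{Q}(L,DY)$, the map in~(ii) becomes the composition map $\bigoplus_L \ca{Q}(X,L) \otimes \ca{Q}(L,DY) \rightarrow \ca{Q}(X,DY)$. This is bijective because $\ca{Q}$ is split semisimple.
\end{proof}

We refer to the inverse of the isomorphism in~(ii) as \emph{cutting} a form.

\begin{dfn}\label{dfn:forests}
A \emph{word} is a finite sequence $x=[M_1]\cdots[M_n]$ of objects of $\ca{Q}$, called its \emph{letters}. We write $|x|=n$. Given words $x$ and $y$, we attach a leg $M$ to each letter $[M]$ of $x$ and a leg $DN$ to each letter $[N]$ of $y$. A morphism $x \rightarrow y$ is an element of
\[
\bigoplus_{\pi} \bigotimes_{B \in \pi} \form{B},
\]
where $\pi$ runs through the partitions of the set of all these legs into non-empty blocks. A pure tensor in the summand of $\pi$ is a \emph{diagram of shape $\pi$}.

To compose diagrams $x \rightarrow y$ and $y \rightarrow z$, consider the graph whose vertices are the blocks of both diagrams and whose edges are the letters of $y$. If this graph contains a cycle (two edges with the same endpoints count as one), then the composite is zero. Otherwise we contract all edges. The components which still have legs are the blocks of the composite. Each of the other components contributes a scalar factor in $\ca{Q}(\U,K)$.

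We write $\ca{A}(\ca{Q})$ for the completion of this category under finite direct sums and direct summands.
\end{dfn}

\begin{prop}\label{prop:rigid}
Definition~\ref{dfn:forests} gives a category with finite dimensional hom-spaces. Concatenation of words makes $\ca{A}(\ca{Q})$ a rigid symmetric monoidal category with $\End(\U)=k$ and $[M]^{\vee} \cong [DM]$.
\end{prop}

\begin{proof}
Given three composable diagrams, form the graph of all their blocks. Contracting a subforest neither creates nor destroys the property of containing a cycle. Hence both ways of composing give zero if this graph contains a cycle, and otherwise they agree by Proposition~\ref{prop:contraction}~(i). The identities and the symmetries are the permutation diagrams whose blocks are labelled by the forms $e_M$. Juxtaposition of diagrams is clearly functorial, and the unit object is the empty word.

Let $\mathrm{ev} \colon [DM][M] \rightarrow \U$ be the single block labelled by $e_M$. Let $\mathrm{coev} \colon \U \rightarrow [M][DM]$ be the single block labelled by $e_{DM} \in \form{DM,DDM}$. The graphs occurring in the two triangle identities are paths. In the one for $[M]$, the form $e_{DM}$ is contracted along the pair of legs $DDM$, $DM$, and we are left with $e_M$. In the one for $[DM]$, the form $e_M$ is contracted along the pair $DM$, $M$, and we are left with $e_{DM}$. Both identities therefore hold. Duals pass to tensor products, direct sums, and summands.
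\end{proof}

The diagrams $[M_1]\cdots[M_n] \rightarrow [N]$ with a single block form the space
\[
\form{M_1,\ldots,M_n,DN} \cong \ca{Q}(M_1 \otimes \cdots \otimes M_n,N).
\]
By \eqref{eqn:contraction}, substituting such diagrams into each other corresponds to composition in $\ca{Q}$. We thus obtain a symmetric lax monoidal functor $[-] \colon \ca{Q} \rightarrow \ca{A}(\ca{Q})$. Its structure morphisms
\[
\mu \colon [M][N] \rightarrow [M \otimes N] \quad \text{and} \quad \eta \colon \U \rightarrow [\U]
\]
correspond to identities in $\ca{Q}$. Since $[-]$ is $k$-linear, it preserves finite direct sums. Every word is therefore a direct sum of \emph{simple words} of the same length, that is, words whose letters lie in $\Irr$.

\subsection{The K\"unneth filtration}

Write $\ca{A}=\ca{A}(\ca{Q})$, and let $\ca{A}_n$ consist of the summands of finite direct sums of words of length at most $n$. These subcategories are closed under duals by Proposition~\ref{prop:rigid}.

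The \emph{rank} of a diagram $x \rightarrow y$ is the number of blocks which meet both $x$ and $y$. If a diagram is a composite $x \rightarrow v \rightarrow y$ of diagrams, then each such block comes from a component which contains a letter of $v$, so the rank is at most $|v|$. Conversely, cutting each such block between its $x$-part and its $y$-part writes a diagram of rank $n$ as a sum of composites through words of length $n$. Thus $I_n(x,y)$ is the span of the diagrams of rank at most $n$.

For a simple word $w$ of length $n$, put
\[
\Phi_w(y)=\ca{A}(w,y)/I_{n-1}(w,y) \quad \text{and} \quad \Phi^{\prime}_w(x)=\ca{A}(x,w)/I_{n-1}(x,w).
\]
For words $x$ and $y$, we identify these spaces with the spans of the diagrams of rank $n$. These are the diagrams in which each block contains at most one letter of $w$ and at least one letter of the other word. The group $G_w \subseteq S_n$ of permutations which fix the sequence $w$ acts on both spaces. In sums over simple words, we always take one word from each orbit of the symmetric group.

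\begin{prop}\label{prop:F12}
The chain $(\ca{A}_n)$ satisfies conditions~(F1) and~(F2).
\end{prop}

\begin{proof}
In a diagram of rank $n$ between simple words of length $n$, each block joins one letter $L$ of the source to one letter $L^{\prime}$ of the target, and its label lies in $\ca{Q}(L,L^{\prime})$. Modulo $I_{n-1}$, the word $w$ therefore has endomorphism ring $kG_w$, and there are no non-zero morphisms between words in different orbits. The group $G_w$ is a product of symmetric groups, so $kG_w$ is split semisimple. Choose a primitive idempotent $p_\lambda \in kG_w$ for each irreducible representation of each $G_w$, and let $z_\lambda$ be its image in $w$. Then~(F1) holds, and we have
\begin{equation}\label{eqn:idempotents}
\Phi_\lambda=\Phi_w\, p_\lambda, \qquad \Psi_\lambda^{\ast}=p_\lambda \Phi^{\prime}_w, \qquad U \otimes_{kG_w} U^{\prime} \cong \bigoplus\nolimits_\lambda U p_\lambda \otimes p_\lambda U^{\prime}
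\end{equation}
for all right $kG_w$-modules $U$ and left $kG_w$-modules $U^{\prime}$.

By additivity it suffices to check~(F2) for words $x$ and $y$. If $\Phi_w(y) \neq 0$, then $|w| \leq |y|$, and each letter $L$ of $w$ satisfies $\form{L,DN_1,\ldots,DN_r} \neq 0$ for some letters $N_i$ of $y$. This means that $L$ is a summand of $D(DN_1 \otimes \cdots \otimes DN_r)$, which leaves finitely many possibilities for $w$.

By \eqref{eqn:idempotents}, it remains to show that the composition map
\[
\bigoplus_{|w|=n} \Phi_w(y) \otimes_{kG_w} \Phi^{\prime}_w(x) \rightarrow I_n(x,y)/I_{n-1}(x,y)
\]
is bijective. Its domain is the space of $S_n$-coinvariants of the direct sum of the spaces $\Phi_w(y) \otimes \Phi^{\prime}_w(x)$ over \emph{all} sequences $w \in \Irr^n$. A pair of shapes of rank $n$ amounts to a shape $\pi$ of rank $n$ from $x$ to $y$, together with a numbering of the $n$ blocks of $\pi$ which meet both words. The group $S_n$ acts freely and transitively on these numberings. Fix $\pi$ and one numbering, and sum over $w \in \Irr^n$. The composition map is then the tensor product of $n$ of the isomorphisms of Proposition~\ref{prop:contraction}~(ii) with the identity on the other blocks. It is thus a bijection onto the summand of shape $\pi$.
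\end{proof}

\begin{prop}\label{prop:F3}
The chain $(\ca{A}_n)$ satisfies condition~(F3).
\end{prop}

\begin{proof}
Fix a simple word $w$. Let $F_m \subseteq \Phi_w(x \otimes y)$ be the sum of the images of the maps $\Phi_w(f \otimes g)$, where $f \colon a \rightarrow x$ and $g \colon b \rightarrow y$ are morphisms whose domains are words with $|a|+|b| \leq m$. This is a filtration by $G_w$-stable sub-bifunctors, and it is finite on each pair $(x,y)$. To compute its graded pieces we may assume that $x$ and $y$ are words.

Consider a shape $\pi$ of rank $|w|$ from $w$ to $x \otimes y$. Let $c_x(\pi)$ be the number of blocks which meet $x$ without being contained in $x$, and define $c_y(\pi)$ in the same way. In a composite $(f \otimes g)h$ of diagrams, each block counted by $c_x$ comes from a component which contains a letter of $a$. Hence $c_x \leq |a|$, and likewise $c_y \leq |b|$. Conversely, we can cut off the $x$-part of each block counted by $c_x$, and then the $y$-part of each block counted by $c_y$. This writes a diagram of shape $\pi$ as a sum of such composites with $|a|=c_x(\pi)$ and $|b|=c_y(\pi)$. Thus $F_m$ is the span of the diagrams with $c_x+c_y \leq m$.

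For simple words $a$ and $b$, let $R(a,b)$ be the span of those diagrams $w \rightarrow a \otimes b$ in which each block has at least two legs, and at most one leg in each of $w$, $a$, and $b$. The formula $f \otimes g \otimes h \mapsto (f \otimes g)h$ defines a map
\begin{equation}\label{eqn:kunneth}
\bigoplus_{|a|+|b|=m} \bigl(\Phi_a(x) \otimes \Phi_b(y)\bigr) \otimes_{k[G_a \times G_b]} R(a,b) \rightarrow F_m/F_{m-1}.
\end{equation}
It is well defined, since the composite lies in $F_{m-1}$ if $f$ or $g$ factors through a shorter word. It is $G_w$-equivariant and natural in $x$ and $y$.

We claim that \eqref{eqn:kunneth} is bijective. In the graph of such a composite, each block of $h$ is joined to at most one block of $f$ and at most one block of $g$, and these have no further edges. There are thus no cycles and no components without legs. A triple of shapes for $(f,g,h)$ amounts to a shape $\pi$ of rank $|w|$ with $c_x(\pi)=|a|$ and $c_y(\pi)=|b|$, together with numberings of the blocks counted by $c_x$ and of those counted by $c_y$. The group $S_{|a|} \times S_{|b|}$ acts freely and transitively on these numberings. As in the previous proof, we may therefore fix $\pi$ and the numberings, and sum over all sequences $a$ and $b$ of the given lengths. On each block of $\pi$, the map is then a composite of at most two isomorphisms from Proposition~\ref{prop:contraction}~(ii), one for the $x$-part and one for the $y$-part. This proves the claim.

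Finally, we multiply \eqref{eqn:kunneth} by $p_\lambda$ and decompose the tensor product over the split semisimple algebra $k[G_a \times G_b]$ as in \eqref{eqn:idempotents}. This expresses the graded pieces of $\Phi_\lambda(x \otimes y)$ as direct sums of bifunctors $\Phi_\mu(x) \otimes \Phi_\nu(y)$.
\end{proof}

\subsection{The algebra and its modules}

\begin{dfn}\label{dfn:c}
We write $\ca{C}(\ca{Q})$ for the pretannakian category which Theorem~\ref{thm:heart} associates to this K\"unneth filtration of $\ca{A}(\ca{Q})$. We write $A$ for the commutative algebra $[\U] \in \ca{C}(\ca{Q})$, with multiplication $\mu$ and unit $\eta$.
\end{dfn}

The lax monoidal structure makes each $[M]$ into an $A$-module.

\begin{thm}\label{thm:modules}
The category $\ca{C}=\ca{C}(\ca{Q})$ and the algebra $A$ have the following properties.
\begin{enumerate}
\item[(i)] The algebra $A$ is simple, it has length two, and $\ca{C}(\U,A)=k$. If $K=\U$, then $A$ is a Frobenius algebra and $\eta$ is split.
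\item[(ii)] The functor $[-] \colon \ca{Q} \rightarrow \Mod_A(\ca{C})$ is full and faithful, and it preserves simple objects.
\item[(iii)] This functor is symmetric strong monoidal.
\end{enumerate}
\end{thm}

\begin{proof}
The objects of $\ca{A}_0$, and hence those of $\ca{C}_0$, are the finite direct sums of copies of $\U$. We have $\Phi_{[L]}([M])=\ca{Q}(L,M)$, so $r_1([M])=1$ if $M$ is simple. By Proposition~\ref{prop:length}, such an object $[M]$ does not lie in $\ca{C}_0$, and for every subobject $P \subseteq [M]$ either $P$ or $[M]/P$ lies in $\ca{C}_0$.

To prove~(i), note that $\ca{C}(\U,A)=\ca{Q}(\U,\U)$ is spanned by $\eta$ and that $\ca{C}(A,\U)=\ca{Q}(\U,K)$. If $K \neq \U$, it follows that $\U$ is the only proper non-zero subobject of $A$. If $K=\U$, let $\varepsilon \colon A \rightarrow \U$ correspond to the identity, so that $\varepsilon\eta=1$. The proper non-zero subobjects are then $\U$ and $\ker\varepsilon$. In both cases $A$ has length two, and $\U$ is not an ideal. For $K=\U$, the pairing $\varepsilon\mu$ is the evaluation of Proposition~\ref{prop:rigid}, so it is non-degenerate. Thus $A$ is Frobenius, and $\ker\varepsilon$ is not an ideal.

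For~(ii), we have
\[
\ca{C}([M],[N])=\ca{Q}(M,N) \oplus \bigl(\form{M} \otimes \form{DN}\bigr),
\]
and the first summand consists of $A$-linear morphisms. Let $f$ be a non-zero element of the second summand, and compare the two morphisms $f\mu$ and $\mu(\id \otimes f)$ from $[\U][M]$ to $[N]$. The first is non-zero and has blocks $\{\U,M\}$ and $\{DN\}$. The second has blocks $\{M\}$ and $\{\U,DN\}$. Hence $f$ is not $A$-linear, so the functor is full and faithful.

A non-zero $A$-module $P$ cannot lie in $\ca{C}_0$. Indeed, the algebra morphism $A \rightarrow P \otimes P^{\vee}$ is a monomorphism because $A$ is simple, and $A$ does not lie in $\ca{C}_0$. By the first paragraph, $[M]$ is therefore a simple module whenever $M$ is simple.

For~(iii), we have to show that the complex
\[
[M][\U][N] \xrightarrow{\ \mu \otimes \id-\id \otimes \mu\ } [M][N] \xrightarrow{\ \mu\ } [M \otimes N] \rightarrow 0
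\]
is exact in $\ca{C}$. By Corollary~\ref{cor:exact} and \eqref{eqn:idempotents}, it is enough to show that the complex
\[
0 \rightarrow \Phi^{\prime}_w([M \otimes N]) \rightarrow \Phi^{\prime}_w([M][N]) \rightarrow \Phi^{\prime}_w([M][\U][N])
\]
is exact for each simple word $w$. Write the middle term as $U_1 \oplus U_2$, where $U_1$ is spanned by the diagrams in which $M$ and $N$ lie in the same block, and $U_2$ by the others. The first map is an isomorphism onto $U_1$. Precomposition with $\mu \otimes \id$ adds the leg $\U$ to the block of $M$, and precomposition with $\id \otimes \mu$ adds it to the block of $N$. Both operations are injective and preserve the rank. On $U_2$ they produce disjoint sets of shapes, so their difference is injective on $U_2$. This proves exactness.
\end{proof}

\begin{cor}\label{cor:closed}
Let $\ca{P}$ be a split semisimple symmetric monoidal category with simple unit. Then $\ca{P}$ is closed if and only if there are a pretannakian category $\ca{C}$, a commutative algebra $A \in \ca{C}$, and a full and faithful symmetric strong monoidal functor $\ca{P} \rightarrow \Mod_A(\ca{C})$ which preserves simple objects. In this case $A$ can be chosen to be simple and of length two.
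\end{cor}

\begin{proof}
Suppose that $\ca{P}$ is closed, with internal hom $\underline{\Hom}$. Chu's construction \cite[Appendix]{BARR}, applied to the zero object of $\ca{P}$, makes $\ca{Q}=\ca{P} \times \ca{P}^{\mathrm{op}}$ a symmetric monoidal category with tensor product
\[
(M,N) \otimes (M^{\prime},N^{\prime})=\bigl(M \otimes M^{\prime},\ \underline{\Hom}(M,N^{\prime}) \oplus \underline{\Hom}(M^{\prime},N)\bigr),
\]
unit $(\U,0)$, and dualizing object $(0,\U)$. It is split semisimple. The functor $M \mapsto (M,0)$ is full, faithful, and symmetric strong monoidal, and it preserves simple objects. We compose it with the functor of Theorem~\ref{thm:modules}.

Conversely, suppose that such a functor exists, and identify $\ca{P}$ with its image. The internal hom of two $A$-modules $M$ and $N$ is a subobject of $M^{\vee} \otimes N$, so it has finite length. Hence $\ca{P}(L \otimes M,N)$ is non-zero for only finitely many simple objects $L$. Since $\ca{P}$ is split semisimple, the functor $\ca{P}(- \otimes M,N)$ is representable.
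\end{proof}

\begin{rmk}
For $\ca{P}=\Vect_k$, the category $\ca{Q}$ in this proof has two simple objects $\U$ and $K$, and $K \otimes K=0$. Already in this case the simple algebra $A$ has a simple module $[K]$ with $[K] \otimes_A [K]=0$.
\end{rmk}

\subsection{Algebras without points}

A module whose tensor square vanishes shows that $A$ is not exact, but it need not be an obstruction to points, since it may become zero after base change. If $K=\U$, then nothing can be lost in this way.

\begin{thm}\label{thm:base_change}
Suppose that $K=\U$ and that $M \in \ca{Q}$ is a simple object without a dual. Let $\ca{D}$ be an abelian symmetric monoidal category with right exact tensor product, and let $F \colon \ca{C}(\ca{Q}) \rightarrow \ca{D}$ be a right exact symmetric strong monoidal functor. Then for every morphism $FA \rightarrow B$ to a non-zero commutative algebra in $\ca{D}$, the $B$-module $B \otimes_{FA} F[M]$ has no dual.
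\end{thm}

\begin{proof}
The functor $F$ preserves relative tensor products. By Theorem~\ref{thm:modules}~(iii), the functor
\[
G=B \otimes_{FA} F[-] \colon \ca{Q} \rightarrow \Mod_B(\ca{D})
\]
is therefore symmetric strong monoidal. The morphism $e_M \colon M \otimes DM \rightarrow \U$ is non-zero, so it has a section $c$. Let $e \colon DM \otimes M \rightarrow \U$ be the composite of $e_M$ with the symmetry, and put
\[
\zeta=(\id_M \otimes e)(c \otimes \id_M) \in \End(M)=k.
\]
Suppose that $GM$ has a dual. Then the trace of $G\zeta$ is defined, and by a triangle identity for $GM$ it equals $G(e_M c)=\id_B$. Since $B \neq 0$, we conclude that $\zeta \neq 0$.

After rescaling $c$ we may assume that $\zeta=\id_M$. The endomorphism $\zeta^{\prime}=(e \otimes \id)(\id \otimes c)$ of $DM$ satisfies $e(\zeta^{\prime} \otimes \id)=e(\id \otimes \zeta)=e$, so $\zeta^{\prime}=\id$ by the universal property of $DM$. Thus $c$ and $e$ exhibit $DM$ as a dual of $M$, a contradiction.
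\end{proof}

It remains to supply a non-rigid category $\ca{Q}$ with $K=\U$. Examples of this kind are known to arise from Deligne's categories in the limit $t \rightarrow \infty$, see Etingof and Penneys \cite{EP}. We include a verification for the Brauer category.

Recall that the Brauer category over $k[t,t^{-1}]$ has objects $V^{\otimes n}$, that its hom-spaces have bases given by perfect matchings $d$ of the points of source and target, and that closed loops are evaluated to $t$. We call an arc a \emph{cup} if both its ends lie in the target, and a \emph{cap} if both lie in the source. Let $u(d)$ be the number of cups of $d$. When two matchings are stacked, each closed loop and each cup of the result uses up at least one cup of the factors. The $k[t^{-1}]$-span of the morphisms $t^{-u(d)}d$ is therefore a symmetric monoidal subcategory. We set $t^{-1}=0$ in this subcategory and write $\ca{Q}_\infty$ for the completion of the result under finite direct sums and summands. The cap $b \colon V \otimes V \rightarrow \U$ and the rescaled cup $c \colon \U \rightarrow V \otimes V$ are invariant under the symmetry, and they satisfy
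\begin{equation}\label{eqn:zigzag}
bc=1 \quad \text{and} \quad (\id_V \otimes b)(c \otimes \id_V)=0.
\end{equation}

\begin{prop}\label{prop:brauer}
The category $\ca{Q}_\infty$ is split semisimple, and its unit is simple and dualizing. The object $V$ is simple and has no dual.
\end{prop}

\begin{proof}
Let $q_{ij}$ be the idempotent $cb$ acting on the factors $i$ and $j$ of $V^{\otimes n}$. By \eqref{eqn:zigzag}, the product of two of these is zero if the two pairs have exactly one index in common. Thus all the $q_{ij}$ commute. Let $V_n$ be the image of the idempotent $\theta_n=\prod_{i<j}(1-q_{ij})$. It commutes with $S_n$, and its composite with any cap or cup is zero. Moreover, $\theta_n$ is the identity plus a linear combination of matchings which contain a cap. Hence $\ca{Q}_\infty(V_n,V_m)$ is $kS_n$ for $n=m$ and zero otherwise.

Expanding $1=\prod_{i<j}\bigl(q_{ij}+(1-q_{ij})\bigr)$ writes the identity of $V^{\otimes n}$ as a sum of orthogonal idempotents, one for each set of disjoint pairs in $\{1,\ldots,n\}$. The idempotent of a set of $r$ pairs is conjugate under $S_n$ to $(cb)^{\otimes r} \otimes \theta_{n-2r}$, so its image is $V_{n-2r}$. It follows that $\ca{Q}_\infty$ is split semisimple, with simple objects indexed by the irreducible representations of the groups $S_n$. In particular, $\U=V_0$ and $V=V_1$ are simple.

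The space $\ca{Q}_\infty(V_n \otimes V_m,\U)$ is spanned by the morphisms $d(\theta_n \otimes \theta_m)$. Such a morphism vanishes unless $n=m$ and $d$ matches the first $n$ points with the last $n$ points. The remaining $n!$ morphisms are linearly independent, since each is equal to $d$ plus a combination of matchings with a cap inside one of the two groups of points. For $n=m$, the space is therefore the representation $kS_n$ of $S_n \times S_n$. Irreducible representations of $S_n$ are self-dual. Consequently, for simple objects $L$ and $L^{\prime}$, the space $\ca{Q}_\infty(L \otimes L^{\prime},\U)$ is one-dimensional if $L \cong L^{\prime}$ and zero otherwise. This says that $\U$ is dualizing, with $DL=L$.

If $V$ had a dual, then the zero endomorphism in \eqref{eqn:zigzag} would have trace $bc=1$.
\end{proof}

\begin{cor}\label{cor:pointless}
The algebra $A \in \ca{C}(\ca{Q}_\infty)$ is a simple commutative Frobenius algebra of length two whose unit is split. Let $F$ be a tensor functor from $\ca{C}(\ca{Q}_\infty)$ to a non-zero rigid abelian symmetric monoidal category $\ca{D}$. Then there is no algebra morphism $FA \rightarrow \U$. If $\ca{D}$ is pretannakian, then there is no algebra morphism from $FA$ to a non-zero absolutely flat commutative algebra in $\Ind(\ca{D})$.
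\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:modules} and Proposition~\ref{prop:brauer}. For the second, apply Theorem~\ref{thm:base_change} with $M=V$ and $B=\U$, and note that every object of $\ca{D}$ has a dual. For the third, apply it to the composite of $F$ with the inclusion in $\Ind(\ca{D})$. The module $B \otimes_{FA} F[V]$ is the cokernel of a morphism $B \otimes FA \otimes F[V] \rightarrow B \otimes F[V]$, so it is finitely presented. By \cite[\S 3.3]{CS}, a commutative ind-algebra in a pretannakian category is absolutely flat if and only if all its finitely presented modules have duals.
\end{proof}

We end by noting what these examples leave open. The group algebra $kS_n$ acts faithfully on $A^{\otimes n}$, so the categories $\ca{C}(\ca{Q})$ have superexponential growth, as they must by \cite[Theorem~A]{CS} whenever $k$ is algebraically closed and $\ca{Q}$ is not rigid. For a simple object $M \not\cong \U$ of $\ca{Q}$, the object $[M]$ has endomorphism ring $k$ and dimension zero, so $\ca{C}(\ca{Q})$ is then not semisimple. We do not know whether a non-zero commutative algebra without points can exist in a semisimple pretannakian category.

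Finally, Coulembier, Etingof, and Ostrik conjecture that every pretannakian category of superexponential growth admits a tensor functor which is not an embedding \cite[Conjecture~C]{CEO}. Corollary~\ref{cor:pointless} shows that one cannot always produce such a functor by adjoining a point to a given simple algebra, even one of finite length. It does not decide the conjecture.

\end{document}
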